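\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\L{{\mathbb L}}
\def\V{{\mathbb V}}
\def\A{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\D{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\def\G{\Gamma}
\def\f{{\mathfrak f}}
\def\g{{\mathfrak g}}
\def\fj{{\mathfrak j}}
\def\fl{{\mathfrak l}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\t{{\mathfrak t}}
\def\u{{\mathfrak u}}
\def\fsp{{\mathfrak{sp}}}
\def\fsl{{\mathfrak{sl}}}
\def\Sp{{\mathrm{Sp}}}
\def\SL{{\mathrm{SL}}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sK{{\mathsf K}}
\def\sZ{{\mathsf Z}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\CT{\operatorname{CT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
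\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

\title[The completed mapping class group of genus two]{A minimal presentation of the completion of the mapping class group of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an explicit minimal presentation of the Lie algebra of the prounipotent radical of the relative completion of the genus two mapping class group. The relations form exactly seven irreducible representations of the symplectic group and have degrees three to six. All of them come from a single pair of commuting Dehn twists.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory restricts the presentations of completed fundamental groups of smooth varieties. For the unipotent completion, this goes back to Morgan \cite{mor}. For the moduli stack $\M_g$ of curves of genus $g\geq 2$, whose fundamental group is the mapping class group $\G_g$, the useful object is Deligne's completion $\cG_g$ of $\G_g$ relative to the symplectic representation $\rho:\G_g\to\Sp_g(\Q)$. Here $\Sp_g$ has rank $g$. The kernel of $\cG_g\to\Sp_g$ is prounipotent, and Hain \cite{hain3} put a mixed Hodge structure (MHS) on its Lie algebra $\u_g$. For $g\geq 3$, he found a minimal presentation of $\Gr^W_\bullet\u_g$ in \cite{hain0,hain4}. The relations are quadratic for $g\geq4$, and quadratic and cubic for $g=3$.

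Less is known in genus two. Write $V_{a+b}$ for the irreducible representation of $\Sp_2$ attached to the partition $a+b$ with $a\geq b\geq 0$, and give it weight $a+b$. Building on Petersen's work \cite{pet2,pet3}, Watanabe \cite{wat} proved that $\Gr^W_\bullet\u_2$ is generated by $V_{2+2}(3)$. He also proved that its space of minimal relations $H_2(\u_2)$ is contained in the sum of the eleven representations $V_{a+b}(a+2)$ with $a>b$ and $a+b\in\{2,4,6,10\}$, which have degrees three to seven. The computation of $H^2(\M_2,\V_{a+0})$ by Petersen and Tommasi \cite[\S3.10]{PT} removes the four candidates with $b=0$. These results are upper bounds. They do not say which candidates occur, nor what the relations are. In this paper, we will answer both questions.

Let $v,w,z,y$ be a symplectic basis of the standard representation $V$ of $\Sp_2$, with $\langle v,w\rangle=\langle z,y\rangle=1$. Let $E'$ be the plane spanned by $v,w$ and $E$ the plane spanned by $z,y$. For $\zeta\in E$, define $D_\zeta\in\fsp(V)$ by
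$$D_\zeta v=\zeta,\qquad D_\zeta w=0,\qquad D_\zeta\zeta'=-\langle\zeta,\zeta'\rangle w\quad(\zeta'\in E).$$
Let $\Omega$ be the Casimir operator, normalized to act on $V_{a+b}$ by $a(a+4)+b(b+2)$. Let $e_1$ span the line in $V_{2+2}$ fixed by $\SL(E')\times\SL(E)$. For $n\geq2$, define an element of degree $n$ of the free Lie algebra $\L(V_{2+2})$ by
\begin{equation}\label{recursion}
e_n=\big(\Omega-4n(n-2)\big)^{-1}\sum_{i=1}^{n-1}[D_ze_i,D_ye_{n-i}].
\end{equation}
The sum lies in the isotypic components $V_{a+b}$ with $a-b=2n-2$, where the operator being inverted is the scalar $2(a+1)(b+2)$. Denote the projection onto the $V_{a+b}$-isotypic component by $\pi_{a+b}$.

\begin{bigtheorem}\label{main result}
In the category of $\Sp_2$-representations, there is an isomorphism of graded Lie algebras $\Gr^W_\bullet\u_2\cong\L(V_{2+2}(3))/R$, where $R$ is the $\Sp_2$-stable ideal generated by the seven elements
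$$
\begin{array}{ll}
\pi_{3+1}[e_1,e_2],\quad\pi_{4+2}[e_1,e_2],\quad\pi_{6+4}[e_1,e_2]&\text{ of degree }3,\\[2pt]
\pi_{5+1}[e_1,e_3],\quad\pi_{7+3}[e_1,e_3]&\text{ of degree }4,\\[2pt]
\pi_{8+2}[e_1,e_4]&\text{ of degree }5,\\[2pt]
\pi_{9+1}[e_1,e_5]&\text{ of degree }6.
\end{array}
$$
Each of them generates an irreducible representation, and the presentation is minimal. That is,
\begin{align*}
H_2(\u_2)\cong{}&V_{3+1}(5)\oplus V_{4+2}(6)\oplus V_{6+4}(8)\oplus V_{5+1}(7)\\
&\oplus V_{7+3}(9)\oplus V_{8+2}(10)\oplus V_{9+1}(11).
\end{align*}
\end{bigtheorem}

Thus there are $14$ generators, and $376$, $495$, $455$ and $429$ relations of degree $3$, $4$, $5$ and $6$, respectively. The theorem is the combination of Corollary \ref{upper bound} and Theorem \ref{minimality}. We will also see that $\u_2$ has nonzero homology in every degree (Corollary \ref{all degrees}).

As in \cite{hain0}, the relations come from commuting mapping classes. The Torelli group of genus two is free \cite{mes}, so we use a separating Dehn twist together with a nonseparating one. Up to scalars, the logarithm of the first is $e_1$, and the $e_n$ are the homogeneous terms of the logarithm of the second. For minimality, we rewrite the relations as differential equations for the generating series of the $e_n$. We then construct, out of hyperbolic functions, series that satisfy some of these equations and violate the others in linearly independent ways.

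Sections 2, 3, and 4 collect what we need about $\G_2$, the representations of $\Sp_2$, and relative completion. In section 5, we will establish some identities among the $e_n$. We will determine the ideal $R$ in section 6 and prove minimality in section 7.

\section{The mapping class group of genus two}\label{mcg}

Let $\sigma_1,\dots,\sigma_5\in\G_2$ be the Dehn twists about a chain of five simple closed curves on a closed surface of genus two. Identify $V$ with the rational first homology of the surface so that, up to sign, the first, second, fourth and fifth curves have classes $v,w,y$ and $z$. The third curve has class $\pm v\pm z$. The element $t=(\sigma_1\sigma_2)^6$ is the Dehn twist about a separating curve. It commutes with $\sigma_1,\sigma_2,\sigma_4,\sigma_5$, and $\langle\sigma_1,t\rangle\cong\Z^2$.

\begin{proposition}\label{galois}
Let $\ell$ be a prime. For every $\chi\in\widehat\Z^\times$, there is an automorphism $\Phi$ of the profinite completion $\widehat\G_2$ such that
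\begin{enumerate}
\item $\Phi(\sigma_1)=\sigma_1^\chi$ and $\Phi(t)=t^\chi$;
\item $\Phi$ preserves the closures of $\langle\sigma_1,\sigma_2\rangle$ and $\langle\sigma_4,\sigma_5\rangle$;
\item the representations $\rho$ and $\rho\circ\Phi$ on $V\otimes\Q_\ell$ are conjugate by a symplectic similitude.
\end{enumerate}
\end{proposition}

\begin{proof}
In the braid group $B_6$ with generators $\sigma_i$, put $\eta_1=1$ and $\eta_{i+1}=\sigma_i\eta_i\sigma_i$. These elements commute with each other. By Birman and Hilden \cite{BH}, $\G_2$ is the quotient of $B_6$ in which $\eta_2\cdots\eta_6=1$ and $\eta_6$ is central of order two.

A rational tangential base point of the configuration space of six points in the affine line gives an action of $\mathrm{Gal}(\overline\Q/\Q)$ on $\widehat B_6$. By Drinfeld's formula \cite{dri}, proved for this action by Ihara and Matsumoto \cite{IM}, an element with cyclotomic character $\chi$ acts by an automorphism $\Phi$ with the following properties: $\Phi(\eta_i)=\eta_i^\chi$, and $\Phi(\sigma_i)$ is conjugate to $\sigma_i^\chi$ by an element of the closure of $\langle\eta_i,\sigma_i^2\rangle$. Hence $\Phi$ descends to $\widehat\G_2$.

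Since $t=(\eta_2\eta_3)^2$, we have (1). In $\G_2$, the elements $\eta_4$ and $\eta_5$ lie in $\eta_6\langle\sigma_4,\sigma_5\rangle$ and $\eta_6$ is central, which gives (2). Finally, (3) holds because the family of double covers of the line branched at the six points is defined over $\Q$, so that its $\ell$-adic monodromy extends to the arithmetic fundamental group.
\end{proof}

\section{Representations of $\Sp_2$}

From now on, Tate twists will be omitted. We identify $\fsp=\fsp(V)$ with $S^2V$, acting by $(pq)\cdot r=\langle p,r\rangle q+\langle q,r\rangle p$. Then $\fsl(E)=S^2E$ and $D_\zeta=-w\zeta$. Put $h=vw$ and $Y_\zeta=v\zeta$. We have $h\cdot w=w$, $h\cdot v=-v$, and
$$[D_z,D_y]=w^2,\qquad[w^2,D_\zeta]=0,\qquad[w^2,v^2]=-4h.$$
We take $wy$ and $z^2$ as simple root vectors. A highest weight vector of $V_{a+b}$ has eigenvalues $a$ and $b$ under $h$ and $-zy$, and the $a$-eigenspace of $h$ is a copy of $S^bE$. The Casimir operator is
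$$\Omega=\Omega_{E'}+\Omega_E+2h+2(Y_zD_y-Y_yD_z),$$
where $\Omega_{E'}$ and $\Omega_E$ act on $S^mE'$ and $S^mE$, respectively, by $m(m+2)$.

For $n\geq1$, we call a vector in a representation of $\Sp_2$ {\it $n$-special} if it is fixed by $\SL(E)$, is killed by $w^2$, and has $h$-eigenvalue $2n-2$. By the branching formula (see \cite[Prop.~3.4]{pet1}), there is an isomorphism of $\SL(E')$-representations
\begin{equation}\label{branching}
V_{a+b}^{\SL(E)}\cong S^{a-b}E'.
\end{equation}
So the $n$-special vectors of $V_{a+b}$ form a line if $a-b=2n-2$, and vanish otherwise. On that line, $\Omega-4n(n-2)=2(a+1)(b+2)$. On all $n$-special vectors, we have
\begin{equation}\label{casimir}
2(Y_zD_y-Y_yD_z)=\Omega-4(n^2-1).
\end{equation}
If $e_i$ is $i$-special for all $i<n$, then the sum in (\ref{recursion}) is $n$-special, because it is alternating in $z$ and $y$. Thus (\ref{recursion}) defines a unique $n$-special element $e_n$.

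\section{Review of relative completion of $\G_2$}

Let $\tilde\rho:\G_2\to\cG_2(\Q)$ be the relative completion and $\g_2$ the Lie algebra of $\cG_2$; see \cite{hain3,hain2} for the general theory. For each irreducible representation $W$ of $\Sp_2$, there are morphisms of MHS
\begin{equation}\label{comparison}
\Hom_{\Sp_2}(H_k(\u_2),W)=H^k(\cG_2,W)\to H^k(\G_2,W).
\end{equation}
They are bijective for $k=1$ and injective for $k=2$ (\cite[\S7]{hain0}, \cite[\S5]{wat}). For $k=2$, the map pulls back extensions of $\cG_2$ by $W$ along $\tilde\rho$.

Put $\n=\Gr^W_\bullet\u_2$, and call $\n_n=\Gr^W_{-2n}\u_2$ its part of degree $n$.

\begin{theorem}[{Watanabe \cite[Thm.~1, \S\S6--7]{wat}}]\label{watanabe}
The Lie algebra $\n=\bigoplus_{n\geq1}\n_n$ is the associated graded of the lower central series of $\u_2$, and $\n_1\cong V_{2+2}$. The representation $H_2(\n)=\Gr^W_\bullet H_2(\u_2)$ is contained in the sum of the $V_{a+b}$ with $a>b$ and $a+b\in\{2,4,6,10\}$, each taken once and placed in degree $(a-b)/2+2$.
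\end{theorem}

We write $\n=\f/R$ with $\f=\L(V_{2+2})$, so that $H_2(\n)=R/[\f,R]$. The elements $\tilde\rho(\sigma_1)$ and $\tilde\rho(t)$ are unipotent. Denote their logarithms in $\g_2$ by $N$ and $T$.

\begin{proposition}\label{torus}
\begin{enumerate}
\item The image of $T$ in $H_1(\u_2)$ is nonzero.
\item For every irreducible representation $W$ of $\Sp_2$, the restriction map $H^2(\cG_2,W)\to H^2(\langle\sigma_1,t\rangle,W)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The stack $\M_2$ is the complement, in the moduli stack $\A_2$ of principally polarized abelian surfaces, of the divisor $\D_{1,1}$ of products of elliptic curves. A meridian of $\D_{1,1}$ represents $t$. By \cite[Thm.~2.1]{pet2}, we have $H^1(\A_2,\V_{2+2})=0$, and $H^2(\A_2,\V_{a+b})=0$ for $a>b$. By the Gysin sequence, the first vanishing shows that a nonzero class in $H^1(\G_2,V_{2+2})$ has nonzero residue, that is, a nonzero value on $t$. This proves (1).

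For (2), Theorem \ref{watanabe} allows us to assume that $W=V_{a+b}$ with $a>b$ and $a+b$ even. The second vanishing shows that the residue map
$$H^2(\M_2,\V_{a+b})\to H^1(\D_{1,1},\V_{a+b})\cong H^1(\SL_2(\Z),S^{a-b}E')$$
is injective. The isomorphism is restriction to the first elliptic factor, together with (\ref{branching}); see \cite[\S7]{wat}. The kernel of the further restriction to $\langle\rho(\sigma_1)\rangle$ is the cuspidal cohomology, which is pure of odd weight. All weights of $H^2(\cG_2,W)$ are even. Hence the residue of a nonzero class in $H^2(\cG_2,W)$ remains nonzero on the loop $\rho(\sigma_1)$. The part of the normal circle bundle of $\D_{1,1}$ over this loop is a torus with fundamental group $\langle\sigma_1,t\rangle$, and the residue is integration over the circle. So the class is nonzero on this torus.
\end{proof}

\section{The generating series of the elements $e_n$}

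Let $\m$ be a positively graded Lie algebra in the category of $\Sp_2$-representations. For the moment, let $e_n\in\m_n$ be arbitrary $n$-special elements, and put $e_0=-v^2\in\fsp$. We define Laurent series in $x$ with coefficients in $\fsp\ltimes\m$ by
$$C=\sum_{n\geq0}e_nx^{2n-1},\quad B(\zeta)=D_\zeta C,\quad K=[B(z),B(y)],\quad Z(\zeta)=[C',B(\zeta)].$$
A prime on a series denotes $d/dx$. The coefficient $Z_n(\zeta)$ of $x^{2n-3}$ in $Z(\zeta)$ has degree $n$ and $h$-eigenvalue $2n-3$, and $Z_0(\zeta)=0$.

\begin{lemma}\label{identities}
\begin{enumerate}
\item We have $w^2\cdot Z(\zeta)=0$ and $D_yZ(z)-D_zZ(y)=(4C'-K)'$.
\item The series $4C'-K$ is constant if and only if (\ref{recursion}) holds for all $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w^2\cdot C=4h/x$, and hence $w^2\cdot B(\zeta)=4w\zeta/x$. Also $[h,C']=xC''$ and $[h,B(\zeta)]=xB'(\zeta)$. Therefore
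$$w^2\cdot Z(\zeta)=-\frac4{x^2}[h,B(\zeta)]+\frac4xD_\zeta C'=0$$
and
$$D_yZ(z)-D_zZ(y)=-K'-[C',w^2\cdot C]=-K'+4C''.$$
Since $D_\zeta e_0=-2Y_\zeta$, formula (\ref{casimir}) gives
$$4C'-K=\sum_{n\geq1}\Big(\big(\Omega-4n(n-2)\big)e_n-\sum_{i=1}^{n-1}[D_ze_i,D_ye_{n-i}]\Big)x^{2n-2},$$
which proves (2).
\end{proof}

From now on, $e_n$ and the series above refer to the elements of $\f$ defined by (\ref{recursion}). As $\Omega e_1=20e_1$, the last formula gives $4C'-K=24e_1$. In particular, $K$ has constant term $-20e_1$. For a Laurent series $F$ with constant term $\CT(F)$, put
$$\Pi(F)=F-\tfrac65\CT(F).$$
Then
\begin{equation}\label{C from B}
4C'=K+24e_1=\Pi(K).
\end{equation}
Taking the bracket with $C'$ and using the Jacobi identity, we obtain
\begin{equation}\label{jacobi}
24[e_1,C']=[Z(z),B(y)]+[B(z),Z(y)].
\end{equation}

\section{Relations of the Lie algebra $\u_2$}

We say that an element of degree $n$ and $h$-eigenvalue $m$ has {\it depth} $2n-m$, where $\fsp$ has degree $0$. Up to sign, this grading corresponds to Hain's relative weight filtration \cite{hain2} for the twist $\sigma_1$. Let $k=\overline\Q_\ell$, and let $\hat\n$ be the degree completion of $\n\otimes k$. The next result is a genus two counterpart of the expansion of a Dehn twist in genus one studied by Hain and Matsumoto \cite{HM}.

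\begin{proposition}\label{normal form}
There is an isomorphism $\cG_2\otimes k\cong\Sp_2\ltimes\exp\hat\n$, compatible with the projections to $\Sp_2$, under which
$$N=\kappa\sum_{n\geq0}(2n-1)e_n\quad\text{ and }\quad T=12\kappa e_1,$$
where $\kappa=\pm\frac12$. Furthermore, the coefficients of $Z(\zeta)$ lie in $R$.
\end{proposition}

\begin{proof}
{\it Step 1: the grading.} Take $\Phi$ as in Proposition \ref{galois}, with $\chi$ chosen so that its $\ell$-adic component $q$ is not a root of unity. The group $\cG_2\otimes\Q_\ell$ is the continuous relative completion of $\widehat\G_2$ \cite[Thms.~6.2, 6.3]{hain6}, so $\Phi$ acts on it. We extend scalars to $k$ and replace $\Phi$ by its semisimple part. Then $\Phi N=qN$ and $\Phi T=qT$, and $\Phi$ preserves the Zariski closures $\cB'$ and $\cB$ of the images of $\langle\sigma_1,\sigma_2\rangle$ and $\langle\sigma_4,\sigma_5\rangle$. These two groups commute with each other. They are extensions of $\SL(E')$ and $\SL(E)$ by prounipotent groups.

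The automorphism of $\Sp_2$ induced by $\Phi$ is conjugation by a semisimple element $\gamma\in\SL(E')\times\SL(E)$. The image of $N$ in $\fsp$ is $\kappa v^2$ with $\kappa=\pm\frac12$. Thus $\gamma v=\mu v$ with $\mu^2=q$. After conjugating $\Phi$ by a suitable element of $\exp(kN)\subset\cB'$, we may assume that $\gamma w=\mu^{-1}w$.

Let $\T$ be the diagonalizable group generated by $\Phi$. Every reductive subgroup of a proalgebraic group lies in a Levi subgroup \cite{HoM}. Applying this to $\T\ltimes\cB'$ and $\T\ltimes\cB$, we get $\Phi$-stable Levi subgroups of $\cB'$ and $\cB$. Applying it to $\T\ltimes\cG_2$, we get a $\Phi$-stable Levi subgroup of $\cG_2$ containing both. We identify the latter with $\Sp_2$. Then $N$ is fixed by $\SL(E)$, and $T$ is fixed by $\SL(E')\times\SL(E)$.

The automorphism $\Psi=\Phi\circ\Ad\gamma^{-1}$ is semisimple, is the identity on $\Sp_2$, and satisfies $\Psi T=qT$. By Schur's lemma and Proposition \ref{torus}(1), it acts on $H_1(\u_2)$ by $q$, and hence on $\n_n$ by $q^n$. Its eigenspaces therefore give an isomorphism $\g_2\otimes k\cong\fsp\ltimes\hat\n$ in which $T$ has degree one. Write $N=\sum N_n$ with $N_n$ of degree $n$. The equation $\Phi N=qN$ says that $N_n$ has $h$-eigenvalue $2n-2$. In other words, $N$ has depth two.

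{\it Step 2: making $N_n$ special.} We use the gauge fixing argument of Drinfeld and Sokolov \cite{DS}. The elements of $\n_n\otimes k$ that are fixed by $\SL(E)$ and commute with $T$ form a representation of $\SL(E')$ containing $N_n$. In it, we can write $N_n=N_n^0+[\kappa v^2,\xi]$, where $w^2\cdot N_n^0=0$ and $\xi$ has depth zero. Conjugation by $\exp\xi$ replaces $N_n$ by $N_n^0$. It fixes $T$, $\SL(E)$ and the lower terms of $N$, and it preserves depth. Doing this for $n=1,2,\dots$ in turn, we arrive at
$$N=\kappa\sum_{n\geq0}(2n-1)\bar e_n,$$
where $\bar e_0=-v^2$ and $\bar e_n$ is $n$-special for $n\geq1$.

The group $\cB'$ centralizes $\SL(E)$. By (\ref{branching}), its image modulo terms of degree at least two lies in the direct product $\SL(E')\times ke_1$. The projection to $ke_1$ is a homomorphism, so it takes the same value on the conjugate elements $\sigma_1$ and $\sigma_2$. Hence $T=12\kappa\bar e_1$, and $\bar e_1\neq0$. Rescaling by the degree, we may assume that $\bar e_1=e_1$.

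{\it Step 3: identifying $\bar e_n$.} Let $\bar Z$ be the series attached to the $\bar e_n$. The logarithm of $\tilde\rho(\sigma_3)$ commutes with $N$, and its term of degree zero is $\kappa(v\pm z)^2$. Since $N$ is homogeneous for depth, the depth one component of this logarithm also commutes with $N$. A multiple of it has the form $X=\sum X_n$, where $X_0=D_z\bar e_0$ and $X_n$ has $h$-eigenvalue $2n-1$.

Let $n\geq1$, and suppose that $X_j=D_z\bar e_j$ for $j<n$. The degree $n$ part of $[N,X]=0$ reads
$$\bar Z_n(z)+[v^2,X_n-D_z\bar e_n]=0.$$
The first term is killed by $w^2$, by Lemma \ref{identities}. In a finite dimensional representation of $\fsl(E')$, the kernel of $w^2$ meets the image of $v^2$ trivially, and $v^2$ is injective on the positive eigenspaces of $h$. Thus $\bar Z_n(z)=0$ and $X_n=D_z\bar e_n$. By induction and $\SL(E)$-equivariance, $\bar Z(\zeta)=0$ for all $\zeta$. By Lemma \ref{identities}, the $\bar e_n$ satisfy (\ref{recursion}). So they are the images of the $e_n$, and $Z(\zeta)$ maps to zero in $\n$.
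\end{proof}

\begin{theorem}\label{ideal}
As an $\Sp_2$-stable ideal of $\f$, $R$ is generated by the elements $[e_1,e_n]$ with $n\geq2$. It is also generated by the coefficients of $Z(y)$.
\end{theorem}

\begin{proof}
Call these two ideals $I$ and $J$. By (\ref{jacobi}) and Proposition \ref{normal form}, we have $I\subset J\subset R$. Suppose that $I\neq R$. Then there is an $\Sp_2$-stable graded ideal $R'$ with $I+[\f,R]\subset R'\subset R$ such that $W=R/R'$ is irreducible. Let $\hat\n'$ be the degree completion of $(\f/R')\otimes k$. By Proposition \ref{normal form}, the group $\cG'=\Sp_2\ltimes\exp\hat\n'$ is an extension of $\cG_2\otimes k$ by $W\otimes k$. Its class is the projection $H_2(\n)\to W$, so it is nonzero.

Since $[e_1,e_0]=0$ and $I\subset R'$, the elements $\kappa\sum(2n-1)e_n$ and $12\kappa e_1$ commute in the Lie algebra of $\cG'$. Their exponentials define a lift of $\langle\sigma_1,t\rangle$ to $\cG'(k)$. Thus the class of $\cG'$ vanishes on $\langle\sigma_1,t\rangle$, contrary to Proposition \ref{torus}(2).
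\end{proof}

\begin{corollary}\label{upper bound}
Every summand $V_{a+b}$ of $H_2(\n)$ is one of the seven listed in Theorem \ref{main result}. If $V_{a+b}$ occurs and $n=(a-b)/2+2$, then $\pi_{a+b}[e_1,e_{n-1}]$ generates an irreducible subrepresentation of $R$ that maps isomorphically onto it.
\end{corollary}

\begin{proof}
By Theorem \ref{ideal}, the degree $n$ part of $H_2(\n)$ is generated as a representation by $Z_n(y)$. This vector has $h$-eigenvalue $2n-3$, which does not occur in $V_{(2n-4)+0}$. So the candidates with $b=0$ in Theorem \ref{watanabe} do not occur, in agreement with \cite{PT}, and seven remain. The degree $n$ part of $H_2(\n)$ is also generated by $[e_1,e_{n-1}]$, which is $(n-1)$-special. The $(n-1)$-special vectors of $V_{a+b}$ form a line, so every nonzero isotypic component of $[e_1,e_{n-1}]$ generates an irreducible representation.
\end{proof}

\section{Minimality of the relations of the Lie algebra $\u_2$}

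Let $m_b$ be the number of summands $V_{a+b}$ of $H_2(\n)$ with a given $b$. Corollary \ref{upper bound} gives $m_4\leq1$, $m_3\leq1$, $m_2\leq2$, and $m_1\leq3$.

\begin{theorem}\label{minimality}
We have $m_4=m_3=1$, $m_2=2$, and $m_1=3$. That is, all seven representations occur in $H_2(\n)$.
\end{theorem}

\subsection{The relations as differential equations}
We now work over $\C$ and indicate depth by a superscript. Put
$$\fj=S^2E\oplus vE\oplus\C v^2\subset\fsp\quad\text{ and }\quad\q=\fj\ltimes\f.$$
The three summands of $\fj$ have depths $0$, $1$ and $2$, and $\f$ has no elements of negative depth. The highest weight vector of a relation $V_{a+b}$ of degree $(a-b)/2+2$ has depth $4-b$. So only depths at most three will matter.

Define a series $A(p)$, linear in $p\in S^2E$, by $A(\zeta^2)=\frac12D_\zeta^2C$. The series $A$, $B$ and $C$ have depths $0$, $1$ and $2$. We write $A_n$ and $B_n$ for the coefficients of $x^{2n-1}$ in $A$ and $B$. Thus $A_0(p)=-p$ and $B_0(\zeta)=-2Y_\zeta$. We have
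$$e^{D_z}C=A(z^2)+B(z)+C\quad\text{ and }\quad e^{D_z}B(y)=2A(zy)+B(y)+\tfrac2xe^{D_z}h.$$
Since $[C',h]=-xC''$, the components of $e^{D_z}Z(y)$ of depths $0$ to $3$ are
\begin{equation}\label{equations}
\begin{aligned}
Z^0&=2[A'(z^2),A(zy)]-2A''(z^2),\\
Z^1&=[A'(z^2),B(y)]+2[B'(z),A(zy)]-2B''(z),\\
Z^2&=[B'(z),B(y)]+2[C',A(zy)]-2C'',\\
Z^3&=[C',B(y)].
\end{aligned}
\end{equation}

\begin{lemma}\label{depth generators}
\begin{enumerate}
\item The coefficients of $Z^d$ lie in the $S^{4-d}E$-isotypic part of $\f$. The coefficients of $Z^0,\dots,Z^3$ generate $R$ as an ideal of $\q$.
\item We have $[B_0(y),A_1(z^2)]=4B_1(z)$, and $A_1(z^2)$ is a highest weight vector of $V_{2+2}$. As a $\fj$-module, $V_{2+2}$ is generated by the $\fsl(E)$-module $A_1(S^2E)$, subject only to the relation $Y_zA_1(z^2)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{identities}, the expression $D_{\zeta_1}\cdots D_{\zeta_r}Z(\zeta_0)$ is symmetric in $\zeta_0,\dots,\zeta_r$. This proves the first claim. It also shows that the $\fsl(E)$-module generated by the coefficients of the $Z^d$ is stable under $h$, $w^2$, and the $D_\zeta$. By the Poincar\'e--Birkhoff--Witt theorem, the $\fj$-module generated by them is stable under $\fsp$. Now (1) follows from Theorem \ref{ideal}.

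The vector $B_1(z)$ is nonzero because $\CT(K)\neq0$. So it spans the weight space of weight $(1,1)$ in $V_{2+2}$, which is a line. Under the $\fsl_2$-triple $(D_z,h-zy,-Y_y)$, a highest weight vector of $V_{2+2}$ generates a five-dimensional representation containing this line. Hence $-Y_yD_zB_1(z)=4B_1(z)$, which is the identity in (2). In particular $A_1(z^2)$ is nonzero, and it has weight $(2,2)$. The last claim is the standard presentation of a finite dimensional highest weight module, since $Y_z$ is the negative root vector for the simple root orthogonal to $(2,2)$.
\end{proof}

Let $\fl=\fsl(E)\otimes\C[s]$. For $p\in S^2E$, define a series with coefficients in $\fl$ by $\sA(p)=\phi\,p$, where
\begin{equation}\label{phi}
\phi=-\sqrt s\coth(\sqrt s\,x)=-\frac1x-\frac{sx}3+\frac{s^2x^3}{45}-\frac{2s^3x^5}{945}+\frac{s^4x^7}{4725}-\cdots.
\end{equation}
This choice is suggested by the Magnus representation on the homology of an infinite cyclic cover of the surface. Let $\t=\bigoplus_{d\geq0}\t^d$ be a graded Lie algebra with $\t^0=\fl$ and $\t^{>0}$ finite dimensional. By a {\it test}, we mean a depth preserving homomorphism $\theta:\q\to\t$ with $\theta(A)=\sA$. Since $\phi''=2\phi\phi'$, every test kills $Z^0$. All tests agree on $\q^0$, which is generated by $A_0(S^2E)$ and $A_1(S^2E)$.

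\begin{lemma}\label{count}
Let $1\leq d\leq3$ and $b=4-d$, and let $W$ be a finite dimensional $\fl$-module. Consider all tests $\theta:\q\to\t$ with $\t^d=W$ and $\theta(Z^i)=0$ for $i<d$. Their restrictions to $R^d$ span a subspace of $\Hom(R^d,W)$ of dimension at most $m_b\dim\Hom_{\SL(E)}(S^bE,W)$.
\end{lemma}

\begin{proof}
By Lemma \ref{depth generators}(1), such a test kills $R^i$ for $i<d$. Lift $H_2(\n)$ to a graded subrepresentation of $R$; it generates $R$ as an ideal. A summand $V_{a'+b'}$ with $b'>b$ is generated as a $\fj$-module by vectors of depth less than $d$, so $\theta$ kills it. A summand with $b'<b$ lies in depth greater than $d$. Each of the remaining $m_b$ summands lies in depth at least $d$, and its part of depth $d$ is a copy of $S^bE$. The restriction of $\theta$ to $R^d$ is $\q^0$-linear for an action on $W$ that does not depend on $\theta$. So it is determined linearly by its values on these $m_b$ copies of $S^bE$.
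\end{proof}

Let $M$ be a finite dimensional $\fl$-module, and let $\sB=\sum_{n\geq0}\sB_nx^{2n-1}$ be a series of $\fsl(E)$-linear maps $E\to M$. We call $\sB$ {\it admissible} if
\begin{gather}
\sA_1(z^2)\sB_0(z)=0,\qquad4\sB_1(z)=-\sA_1(z^2)\sB_0(y),\label{adm1}\\
2\sB''(z)=\sA'(z^2)\sB(y)-2\sA(zy)\sB'(z).\label{adm2}
\end{gather}
These conditions are preserved by sums and by maps of $\fl$-modules. When $M=\t^1$, we put $\sK=[\sB(z),\sB(y)]$. We then define $\sZ^2$ and $\sZ^3$ by substituting $\sA$, $\sB$ and $\frac14\Pi(\sK)$ for $A$, $B$ and $C'$ in (\ref{equations}).

\begin{lemma}\label{tests}
\begin{enumerate}
\item Let $\sB_0:E\to\t^1$ be an $\fsl(E)$-linear map such that
$$[\sA_1(z^2),\sB_0(z)]=0\quad\text{ and }\quad[[\sB_0(z),\sB_0(y)],\sB_0(y)]=0.$$
Then there is a test $\theta$ with $\theta(B_0)=\sB_0$.
\item Let $\sB$ be an admissible series in $\t^1$ such that $\sZ^3$ has no term in $x^{-3}$. Then there is a test $\theta$ with $\theta(Z^1)=0$, $\theta(Z^2)=\sZ^2$, and $\theta(Z^3)=\sZ^3$.
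\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the second condition says that $Y_\zeta\mapsto-\frac12\sB_0(\zeta)$ extends the inclusion $\fsl(E)\subset\fl$ to a homomorphism $\fj\to\t$. By the first condition and Lemma \ref{depth generators}(2), the assignment $A_1\mapsto\sA_1$ extends to a $\fj$-linear map $V_{2+2}\to\t$. Together they define $\theta:\q\to\t$.

Let $n\geq2$, suppose that $\theta(A_j)=\sA_j$ for $j<n$, and put $\Delta=\theta(A_n)-\sA_n$. By (\ref{equations}), the coefficient of $x^{2n-3}$ in $\theta(Z^0)$ is $-4(n-1)(2n+1)\Delta(z^2)$. It is thus $S^2E$-isotypic, and it is $S^4E$-isotypic by Lemma \ref{depth generators}(1). Hence $\Delta=0$, and $\theta$ is a test.

For (2), apply (1) to the leading coefficient of $\sB$. By Lemma \ref{depth generators}(2) and (\ref{adm1}), we have $\theta(B_1)=\sB_1$. Let $n\geq2$, suppose that $\theta(B_j)=\sB_j$ for $j<n$, and put $\Delta=\theta(B_n)-\sB_n$. The coefficient of $x^{2n-3}$ in $\theta(Z^1)$ is $-8n(n-1)\Delta(z)$. It is both $E$-isotypic and $S^3E$-isotypic, so $\Delta=0$. Thus $\theta(B)=\sB$, and the claim follows from (\ref{C from B}).
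\end{proof}

\subsection{Two admissible series}
For $\lambda_i\in\C$, let $E_i$ be the $\fl$-module $E$ obtained by evaluating at $s=s_i:=\lambda_i^2$, and let $\phi_i$ be the corresponding value of $\phi$. If $\lambda_i\neq0$, put
$$c_i=\coth\lambda_ix,\qquad u_i=\frac1{\sinh\lambda_ix},\qquad f_i=2c_i+u_i=\frac3{\lambda_ix}+\frac{\lambda_ix}2+\cdots.$$
Then $\phi_i=-\lambda_ic_i$ and $f_i'=\phi_if_i+2\lambda_i$.

We write tensors as words, and $(i,j,k)$ denotes a cyclic permutation of $(0,1,2)$. A series of $\fsl(E)$-linear maps $\tau:E\to E_0\otimes E_1\otimes E_2$ has the form
$$\tau(z)=\beta_0\,yzz+\beta_1\,zyz+\beta_2\,zzy,\qquad\tau(y)=-\beta_0\,zyy-\beta_1\,yzy-\beta_2\,yyz,$$
where $\beta_0+\beta_1+\beta_2=0$. Write $\beta_i=\sum_n\beta_{i,n}x^{2n-1}$. Conditions (\ref{adm1}) and (\ref{adm2}) become
\begin{gather}
\textstyle\sum_is_i\beta_{i,0}=0,\qquad\beta_{i,1}=-\frac16(s_j\beta_{k,0}+s_k\beta_{j,0}),\label{beta1}\\
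\beta_i''=(\phi_j+\phi_k-\phi_i)\beta_i'-\phi_j'\beta_k-\phi_k'\beta_j.\label{beta2}
\end{gather}

\begin{lemma}\label{solutions}
Let $\lambda_0,\lambda_1,\lambda_2$ be nonzero. The series $\zeta\mapsto f_i\zeta$ in $E_i$ is admissible. If $\lambda_0+\lambda_1+\lambda_2=0$, then the series $\tau$ with $\beta_i=c_j-c_k$ is admissible.
\end{lemma}

\begin{proof}
For the first series, (\ref{adm1}) is read off from the expansion of $f_i$, and (\ref{adm2}) says that $f_i''=(\phi_if_i)'$. For the second, we have $\beta_{i,0}=1/\lambda_j-1/\lambda_k$ and $\beta_{i,1}=(\lambda_j-\lambda_k)/3$. So (\ref{beta1}) follows from $(s_k-s_j)/\lambda_i=\lambda_j-\lambda_k$. Using $c_j''=2\phi_jc_j'$, we find that the difference of the two sides of (\ref{beta2}) is
$$\lambda_kc_j'(c_i+c_k)-\lambda_jc_k'(c_i+c_j).$$
The addition formula $c_0c_1+c_1c_2+c_2c_0=-1$ gives $c_j'=-\lambda_j(c_j+c_i)(c_j+c_k)$, and similarly for $c_k'$. So the difference is zero.
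\end{proof}

\subsection{Proof of Theorem \ref{minimality}}
By Theorem \ref{ideal}, the coefficients of $e^{D_z}[e_1,C]$ lie in $R$. Its components of depths zero and one are
\begin{equation}\label{commutation}
[A_1(z^2),A(z^2)]\quad\text{ and }\quad[A_1(z^2),B(z)]+[B_1(z),A(z^2)].
\end{equation}

\medskip\noindent{\it The case $b=4$.}
Since $R$ has no elements of degree two, the coefficient of $x$ in $Z^0$ vanishes. This says that $10A_2(z^2)=[A_1(z^2),A_1(zy)]$. By (\ref{commutation}), $R^0$ contains the nonzero element $[A_1(z^2),[A_1(z^2),A_1(zy)]]$ of $\f$. Only the relations with $b=4$ contribute to $R^0$. Hence $m_4=1$.

\medskip\noindent{\it The case $b=3$.}
Suppose that $m_3=0$. Take $\t=\fl\ltimes(E_0\otimes E_1\otimes E_2)$ with $(s_0,s_1,s_2)=(0,1,-1)$. By Lemma \ref{tests}(1), there is a test for which $\tau=\theta(B)$ has $(\beta_{i,0})_i=(2,-1,-1)$. By Lemma \ref{count}, it kills $R^1$. Together with Lemma \ref{depth generators}(2), this shows that (\ref{beta1}) and (\ref{beta2}) hold. In particular $(\beta_{i,1})_i=(0,\frac13,-\frac13)$, so that $\beta_0=2/x+rx^3+O(x^5)$ for some $r$. By (\ref{phi}),
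\begin{align*}
\delta&:=\phi_1-\phi_2=-\tfrac23x-\tfrac4{945}x^5+\cdots,\\
\omega&:=\phi_1+\phi_2-2\phi_0=\tfrac2{45}x^3+\tfrac2{4725}x^7+\cdots.
\end{align*}
The second relation in (\ref{commutation}) gives $-\frac13\sum s_i\beta_i=\sum\phi_i\beta_{i,1}$, that is, $\beta_1-\beta_2=-\delta$. Hence $\beta_1=-\frac12(\beta_0+\delta)$ and $\beta_2=-\frac12(\beta_0-\delta)$. The sum of the three equations (\ref{beta2}) is $2\sum\phi_i\beta_i'=\sum\phi_i'\beta_i$. This sum and the equation for $i=0$ become
$$2\omega\beta_0'-\omega'\beta_0+\delta\delta'=0,\qquad\beta_0''=\Big(\omega-\frac1x\Big)\beta_0'+\Big(\frac{\omega'}2+\frac1{x^2}\Big)\beta_0-\frac{\delta\delta'}2.$$
The coefficient of $x^5$ in the first gives $\frac2{15}r-\frac{36}{4725}+\frac{16}{945}=0$, so $r=-\frac{22}{315}$. The coefficient of $x$ in the second gives $6r=-2r+\frac2{45}-\frac29$, so $r=-\frac1{45}$. This contradiction shows that $m_3=1$.

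\medskip\noindent{\it A common construction for $b=2$ and $b=1$.}
Let $\lambda_0,\lambda_1,\lambda_2$ be nonzero numbers with sum zero, let $\tau$ be as in Lemma \ref{solutions}, and let $\varepsilon\in\{0,1\}$. Put
$$M_0=\C,\qquad M_1=E_0\oplus E_1,\qquad M_2=E_1\otimes E_2,\qquad M_3=E_0.$$
For $d\geq1$, let $\t^d=\bigoplus_i\Hom(M_i,M_{i+d})$, with the commutator bracket. Define $\sB(\zeta)$ in $\t^1$ as follows.
\begin{itemize}
\item It sends $1\in M_0$ to $(f_0\zeta,f_1\zeta)$.
\item It sends $m\in E_1\subset M_1$ to $-\varepsilon f_2\,m\otimes\zeta$.
\item On $E_0\subset M_1$, it is contraction with the first factor of $\tau(\zeta)$.
\item On $M_2$, it is contraction with the last two factors of $\tau(\zeta)$.
\end{itemize}
By Lemma \ref{solutions}, $\sB$ is admissible. Explicitly, the two contractions are
$$
\begin{array}{c|cc|cccc}
&z&y&zz&zy&yz&yy\\ \hline
\sB(z)&-\beta_0zz&\beta_1yz+\beta_2zy&0&-\beta_1z&-\beta_2z&\beta_0y\\
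\sB(y)&\beta_1zy+\beta_2yz&-\beta_0yy&-\beta_0z&\beta_2y&\beta_1y&0
\end{array}
$$
Put $P_i=\beta_k-\beta_j=2c_i-c_j-c_k$ and $Q=\beta_0^2+\beta_1^2+\beta_2^2$. Composing the maps above, we find the three blocks of $\sK$ and of $\sZ^2$:
\begin{equation}\label{blocks}
\begin{array}{c|c|c}
&\sK&\sZ^2\\ \hline
M_0\to M_2&(P_0f_0+\varepsilon f_1f_2)(zy-yz)&(U_0+\varepsilon\widetilde U)(zy+yz)\\
E_0\to M_3&-Q&0\\
E_1\to M_3&\varepsilon P_2f_2&\varepsilon U_2\,\mathrm{diag}(1,-1)
\end{array}
\end{equation}
Here the diagonal matrix refers to the basis $z,y$, and
\begin{align*}
2U_i&=\beta_if_i'-\beta_i'f_i+(\phi_j-\phi_k)\Pi(P_if_i),\\
2\widetilde U&=f_1'f_2-f_1f_2'+(\phi_1-\phi_2)\Pi(f_1f_2).
\end{align*}
In these two formulas, the first two terms come from $[\sB'(z),\sB(y)]-\frac12\sK'$, and the last comes from $\frac12[\Pi(\sK),\sA(zy)]$. Similarly, $4\sZ^3$ sends $1\in M_0$ to $-Fy$, where
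\begin{equation}\label{F}
F=f_0\Pi(Q)+P_0\Pi(P_0f_0+\varepsilon f_1f_2)-\varepsilon f_1\Pi(P_2f_2).
\end{equation}

\begin{lemma}\label{U}
Let $\nu=\lambda_1/\lambda_2+\lambda_2/\lambda_1$. Then
\begin{align*}
U_0&=(\phi_1-\phi_2)\big(2c_1c_2+u_1u_2-\tfrac3{10}\nu\big)+\lambda_1c_2-\lambda_2c_1,\\
\widetilde U&=(\phi_1-\phi_2)\big(f_1f_2-\tfrac9{10}\nu\big)+\lambda_1f_2-\lambda_2f_1.
\end{align*}
Furthermore, $U_i=0$ if $\lambda_k/\lambda_j\in\{1,\pm3,\pm\frac13\}$, and $U_0+\widetilde U=0$ if $\lambda_2=2\lambda_1$.
\end{lemma}

\begin{proof}
We have $\CT(f_1f_2)=\frac32\nu$ and $\CT(P_0f_0)=5+\frac12\nu$. The formula for $\widetilde U$ follows from $f_i'=\phi_if_i+2\lambda_i$. For $U_0$, we use in addition the identities
\begin{align*}
\phi_0\beta_0-\beta_0'+(\phi_1-\phi_2)P_0&=-2(\phi_1-\phi_2)(c_1+c_2),\\
(c_1+c_2)f_0&=-2-2c_1c_2-u_1u_2,\\
\lambda_0\beta_0&=\phi_1-\phi_2+\lambda_1c_2-\lambda_2c_1,
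\end{align*}
which follow from $\lambda_0=-\lambda_1-\lambda_2$ and the addition formulas.

The expression for $U_0$ changes sign when $\lambda_1$ and $\lambda_2$ are exchanged, and also when $\lambda_2$ is replaced by $-\lambda_2$. By cyclic symmetry and rescaling $x$, it remains to treat $(\lambda_1,\lambda_2)=(1,3)$ and $(1,2)$. Write $c=c_1$ and $u=u_1$.

For $(1,3)$, we have $c_2=(c^3+3c)/(3c^2+1)$ and $u_1u_2=(c^2-1)^2/(3c^2+1)$. Thus
$$U_0=\frac{8c}{3c^2+1}\cdot c^2-\frac{8c^3}{3c^2+1}=0.$$
For $(1,2)$, we have $c_2=(c+c^{-1})/2$ and $u_2=(c-c^{-1})/2$. Thus
$$U_0+\widetilde U=c^{-1}(4c^2-1+2cu)+(c^{-1}-4c-2u)=0.$$
This proves the lemma.
\end{proof}

\noindent{\it The case $b=2$.}
Take $(\lambda_1,\lambda_2)=(1,\frac14)$ and omit $M_3$. Then $\t^3=0$, and $\t^2=E_1\otimes E_2$ contains $S^2E$ once. By Lemma \ref{tests}(2), each $\varepsilon\in\{0,1\}$ gives a test with $\theta(Z^1)=0$ and $\theta(Z^2)=(U_0+\varepsilon\widetilde U)(zy+yz)$.

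All our series are Laurent expansions of meromorphic functions on $\C$, so we may compare them at their poles. Put $x_m=m\pi\sqrt{-1}$. By Lemma \ref{U}, the coefficients of $(x-x_m)^{-2}$ for $m=1,2$ are $\sqrt{-1}\,(2-\sqrt2,\,1)$ for $U_0$ and $\sqrt{-1}\,(2+\sqrt2,\,3)$ for $\widetilde U$. So the two tests are linearly independent on $R^2$, and Lemma \ref{count} gives $m_2=2$.

\medskip\noindent{\it The case $b=1$.}
Take $\lambda_0=1$ and the four choices of $(\lambda_1,\lambda_2,\varepsilon)$ in the table below. By (\ref{blocks}) and Lemma \ref{U}, we have $\sZ^2=0$ in each case. The fourth case uses both $\lambda_2=2\lambda_1$ and $\lambda_1/\lambda_0=-\frac13$. Let $F_1,\dots,F_4$ be the corresponding functions (\ref{F}).

The operator $\Pi$ changes a function only by a constant. So the coefficient of $(x-x_m)^{-3}$ in $F$ is obtained from
$$f_0(Q+P_0^2)+\varepsilon f_1f_2(P_0-P_2)$$
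by replacing each $c_i$ and $f_i$ by its residue at $x_m$. These residues are $1/\lambda_i$ and $(2+(-1)^{m\lambda_i})/\lambda_i$ if $m\lambda_i\in\Z$, and are zero otherwise. The resulting coefficients are
$$
\begin{array}{c|ccc|cccc}
&\lambda_1&\lambda_2&\varepsilon&m=0&m=1&m=2&m=3\\ \hline
F_1&-1/2&-1/2&0&162&6&162&6\\
F_2&1/2&-3/2&0&34&6&34&6\\
F_3&-1/4&-3/4&0&274&6&18&6\\
F_4&-1/3&-2/3&1&504&6&18&168
\end{array}
$$
Only $F_4$ has different entries at $m=1$ and $m=3$. Among the others, only $F_3$ has different entries at $m=0$ and $m=2$. The rows of $F_1$ and $F_2$ are not proportional. Hence $F_1,\dots,F_4$ are linearly independent.

Form the direct sum of the four Lie algebras $\t^{>0}$, with the direct sum of the four series $\sB$. Its part of depth three is $E_0^{\oplus4}$, where $E_0$ is the same $\fl$-module in all four cases. Let $\alpha\in\C^4$ be a nonzero vector such that $\sum\alpha_iF_i$ has no term in $x^{-3}$. Divide by the kernel of the map $E_0^{\oplus4}\to E_0$ with components $\alpha_i$, and take the semidirect product with $\fl$. Lemma \ref{tests}(2) applies to this Lie algebra, whose part of depth three is $E_0$. It gives a test with
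$$\theta(Z^1)=\theta(Z^2)=0\quad\text{ and }\quad4\theta(Z^3)=-\Big(\sum_i\alpha_iF_i\Big)y.$$
The allowed vectors $\alpha$ span a space of dimension three. Therefore the restrictions of these tests to $R^3$ span a space of dimension at least three, and Lemma \ref{count} gives $m_1=3$. Theorem \ref{minimality} is proved, and with it Theorem \ref{main result}. \qed

\medskip
The depth zero part of the presentation also gives information about higher homology.

\begin{corollary}\label{all degrees}
For every $k\geq1$, the group $H_k(\u_2)$ contains $V_{a+b}$ with $a=k(k+1)$ and $b=2k$. In particular, $\u_2$ has infinite cohomological dimension, and for every $k\geq4$ the map (\ref{comparison}) fails to be injective for some $W$.
\end{corollary}

\begin{proof}
By Garland and Lepowsky \cite{GL}, $H_k(s\fl)$ is a single copy of $S^{2k}E$ in degree $k(k+1)/2$. In particular, $s\fl$ is the quotient of $\L(S^2E)$ by the ideal generated by the unique copy of $S^4E$ in degree three. By Theorem \ref{main result}, the depth zero part $\n^0$ of $\n$ has the same presentation. Since $\n$ has no elements of negative depth, the depth zero part of $H_k(\n)$ is $H_k(\n^0)\cong H_k(s\fl)$. It is killed by the $D_\zeta$ and has $h$-eigenvalue $k(k+1)$, so it generates the stated representation. The last claim holds because $\G_2$ has virtual cohomological dimension three \cite{har}.
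\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
J.~Birman and H.~Hilden:
{\em On the mapping class groups of closed surfaces as covering spaces}, in Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies 66 (1971), 81--115.

\bibitem{dri}
V.~Drinfeld:
{\em On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline\Q/\Q)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{DS}
V.~Drinfeld and V.~Sokolov:
{\em Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{GL}
H.~Garland and J.~Lepowsky:
{\em Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976), 37--76.

\bibitem{hain0}
R.~Hain:
{\em Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem{hain3}
R.~Hain:
{\em The Hodge de Rham theory of relative Malcev completion}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 47--92.

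\bibitem{hain2}
R.~Hain:
{\em Relative weight filtrations on completions of mapping class groups}, in Groups of Diffeomorphisms, Adv. Stud. Pure Math. 52 (2008), 309--368.

\bibitem{hain6}
R.~Hain:
{\em Rational points of universal curves}, J. Amer. Math. Soc. 24 (2011), 709--769.

\bibitem{hain4}
R.~Hain:
{\em Genus 3 mapping class groups are not K\"ahler}, J. Topol. 8 (2015), 213--246.

\bibitem{HM}
R.~Hain and M.~Matsumoto:
{\em Universal mixed elliptic motives}, J. Inst. Math. Jussieu 19 (2020), 663--766.

\bibitem{har}
J.~Harer:
{\em The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{HoM}
G.~Hochschild and G.~D.~Mostow:
{\em Pro-affine algebraic groups}, Amer. J. Math. 91 (1969), 1127--1140.

\bibitem{IM}
Y.~Ihara and M.~Matsumoto:
{\em On Galois actions on profinite completions of braid groups}, Contemp. Math. 186 (1995), 173--200.

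\bibitem{mes}
G.~Mess:
{\em The Torelli groups for genus 2 and 3 surfaces}, Topology 31 (1992), 775--790.

\bibitem{mor}
J.~Morgan:
{\em The algebraic topology of smooth algebraic varieties}, Publ. Math. IHES 48 (1978), 137--204.

\bibitem{pet1}
D.~Petersen:
{\em Cohomology of local systems on loci of $d$-elliptic abelian surfaces}, Michigan Math. J. 62 (2013), 705--720.

\bibitem{pet2}
D.~Petersen:
{\em Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. 275 (2015), 39--61.

\bibitem{pet3}
D.~Petersen:
{\em Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. 152 (2016), 1398--1420.

\bibitem{PT}
D.~Petersen and O.~Tommasi:
{\em Multiplicative Chow--K\"unneth decomposition and homology splitting of configuration spaces}, arXiv:2401.06455.

\bibitem{wat}
T.~Watanabe:
{\em On the completion of the mapping class group of genus two}, J. Algebra 501 (2018), 303--327; arXiv:1609.05552.

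\end{thebibliography}
\end{document}
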